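\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\dd{\mathinner{.\,.}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohh}{\hat{\mathcal{O}}}
\newcommand{\kLCF}{\textup{LCF}$_k$}
\newcommand{\LCF}{\mathsf{LCF}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\best}{\mathsf{best}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\msb}{\mathsf{msb}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\PP}{\mathcal{P}}
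\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\defproblem}[3]{\par\vspace{2mm}\noindent\fbox{%
\begin{minipage}{0.96\textwidth}#1\\
\textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\vspace{2mm}}

\title{Fewer Logarithms for LCF with $k$ Mismatches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Longest Common Factor with $k$ Mismatches (\kLCF) problem asks how long a factor of a string $X$ can be if it is within Hamming distance $k$ of a factor of a string $Y$.
Let $n=|X|+|Y|$ and let $k$ be constant.
For the variant in which only lengths of at least $\ell$ matter, Charalampopoulos et al.~\cite{CPM18} gave an $\Oh(n+n\log^{k+1}n/\sqrt{\ell})$-time algorithm.
The best bounds known so far are $\Oh(n+n\log^{k+1}n/\ell)$ for this variant and $\Oh(n\log^{k-1/2}n)$ for the unrestricted problem~\cite{CKPR}.
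We improve both.
With $\Ohh$ hiding factors polynomial in $\log\log n$, we obtain $\Oh(n)+\Ohh(n\log^{k}n/\ell)$ time and, for $k\ge 2$, $\Ohh(n\log^{k-1}n)$ time, respectively.
For alphabets of constant size we solve the unrestricted problem in $\Ohh(n\log^{k-2\sqrt{k}+2}n)$ time, so the number of logarithmic factors that we save grows with $k$.
All our algorithms are deterministic.
\end{abstract}

\section{Introduction}
Finding a longest common factor (LCF) of two strings $X$ and $Y$ of total length $n$ is one of the oldest tasks in string processing.
Over integer alphabets, suffix trees solve it in $\Oh(n)$ time~\cite{Farach}.
A single substitution may halve the answer, so in sequence comparison one often lets the two factors differ in up to $k$ positions~\cite{kmacs}.
This is the \kLCF{} problem.

Flouri et al.~\cite{Flouri} solved the case $k=1$ in $\Oh(n\log n)$ time.
Thankachan et al.~\cite{TAA} reached $\Oh(n\log^k n)$ time for every constant $k$ by adapting the $k$-errata trees of Cole et al.~\cite{CGL}.
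Some restriction on $k$ appears necessary: for $k=\Omega(\log n)$, strongly subquadratic time is ruled out by the Strong Exponential Time Hypothesis~\cite{KRS}.

Charalampopoulos et al.~\cite{CPM18} observed that long answers are easier to find.
If the answer is at least $\ell$, their algorithm runs in $\Oh(n+n\log^{k+1}n/\sqrt{\ell})$ time, which is linear for $\ell=\Omega(\log^{2k+2}n)$.
Later, Charalampopoulos, Kociumaka, Pissis, and Radoszewski~\cite{CKPR} used string synchronizing sets~\cite{KK} to lower this bound to $\Oh(n+n\log^{k+1}n/\ell)$.
With the help of wavelet trees, they also solved the unrestricted problem in $\Oh(n\log^{k-1/2}n)$ time.
To the best of our knowledge, these are the strongest worst-case bounds to date, even for binary strings.

In the related area of text indexing with $k$ mismatches, Kociumaka and Radoszewski~\cite{KR} recently made the $k$-errata tree smaller by one logarithmic factor, and by almost two for constant-size alphabets and large $k$; see also~\cite{BBM} for time-space trade-offs.

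\subsection{Our Contribution}
We write $\LCF_k(X,Y)$ for the greatest common length of a factor of $X$ and a factor of $Y$ at Hamming distance at most $k$.
The problem studied in~\cite{CPM18} is stated below; the unrestricted problem corresponds to $\ell=1$.

\defproblem{\kLCF$(X,Y,\ell)$}{Non-empty strings $X,Y$ with $|X|+|Y|=n$, and a threshold $\ell\ge1$}{``NONE'' if $\LCF_k(X,Y)<\ell$, and the value $\LCF_k(X,Y)$ in the opposite case.}

Throughout the paper, $k\ge1$ is a constant and $\Ohh(f)$ stands for $f\cdot(\log\log n)^{\Oh(1)}$, where the exponent may depend on $k$.
We prove two results.
\begin{itemize}
\item Over any integer alphabet, \kLCF$(X,Y,\ell)$ can be solved in $\Oh(n)+\Ohh(n\log^k n/\ell)$ time, which is linear already for $\ell=\Omega(\log^{k+\eps}n)$.
For $k\ge2$, the same algorithm takes $\Ohh(n\log^{k-1}n)$ time regardless of $\ell$ (Theorem~\ref{thm:general}).
\item Over an alphabet of size $\sigma\le\log n$ and for $k\ge 2$, the unrestricted problem can be solved in time
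\[\Ohh\big(n\sigma\log^{k-2\sqrt{k}+2}n+n(\sigma\log n)^{\floor{k/2}}\big).\]
For constant $\sigma$, this is $\Ohh(n\log^{k-2\sqrt{k}+2}n)$ (Theorem~\ref{thm:small} and Corollary~\ref{cor:const}).
\end{itemize}
Table~\ref{tab:exp} compares the exponents.
Unlike the algorithm of~\cite{CKPR}, ours are not designed to work in linear space, and for the unrestricted problem with $k=1$ we do not improve upon $\Oh(n\sqrt{\log n})$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $k=2$ & $k=3$ & $k=4$ & $k=9$ & $k=16$ & any $k\ge2$\\
\hline
Thankachan et al.~\cite{TAA} & 2 & 3 & 4 & 9 & 16 & $k$\\
Charalampopoulos et al.~\cite{CKPR} & 1.5 & 2.5 & 3.5 & 8.5 & 15.5 & $k-1/2$\\
This paper, integer alphabet & 1 & 2 & 3 & 8 & 15 & $k-1$\\
This paper, constant alphabet & 1 & 1 & 2 & 5 & 10 & $\le k-2\sqrt{k}+2$\\
\hline
\end{tabular}
\caption{The exponent of $\log n$ in the running time for unrestricted \kLCF, ignoring $\log\log n$ factors.}\label{tab:exp}
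\end{table}

\paragraph{Toolbox.}
The solution has four ingredients.
\begin{itemize}
\item As in~\cite{CPM18}, we only extend matches to the left and to the right of selected positions.
We use the $\Oh(n/\ell)$ anchors of~\cite{CKPR}.
Only polylogarithmic lengths need a new algorithm.
\item We isolate the mismatches by guessing $k$ bit positions that tell them apart.
Isolating mismatches in subsequences is a familiar device (see, e.g.,~\cite{PP}).
Here it replaces the recursive errata tree by $\Ohh(1)$ ordinary tries.
One mismatch is then captured by a forward and a backward comparison, as in~\cite{Flouri}.
We reverse the strings only within blocks, so the backward comparison does not need to know where the factor ends.
\item We describe paths in these tries by short codes, in the spirit of labels for nearest common ancestors~\cite{AGKR}, and we match the codes in rounds of halving granularity.
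The records get more numerous in each round, but they also get shorter, and many of them fit in a machine word.
Word packing of this kind goes back to offline range counting~\cite{ChanP}.
It was used in~\cite{CKPR} for the final stage of the algorithm; we apply it to all mismatches at once.
\item Over small alphabets, we repair all mismatches but one by explicit substitutions.
Following~\cite{CGL,TAA,CPM18}, a string repairs a mismatch where it takes a light edge.
We add a balancing rule: if one string would have to make too many repairs, the other one guesses some of them by brute force.
The small number of anchors pays for part of the guessing.
A length-dependent method is also played off against anchors in the index of~\cite{KR}.
\end{itemize}

\section{Preliminaries}
We work in the word RAM model with words of $\Theta(\log n)$ bits, and we assume that $n$ is large enough with respect to $k$.
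Letters are integers bounded by $n^{\Oh(1)}$, and logarithms are binary.
We abbreviate $\ell^*=\LCF_k(X,Y)$; note that $\ell^*\ge1$.

Positions are numbered from $0$.
We write $[i\dd j)=\{i,\ldots,j-1\}$, $[i\dd j]=\{i,\ldots,j\}$, and $U[i\dd j)=U[i]\cdots U[j-1]$.
The reversal of $U$ is $U^R$, its shortest period is $\per(U)$, and $\LCP(U,V)$ is the length of the longest common prefix of $U$ and $V$.
After $\Oh(n)$-time preprocessing, $\LCP$ queries on suffixes of $X$, $Y$, $X^R$, and $Y^R$ take constant time~\cite{Farach,BF}.
The compacted trie of a sorted list of strings can be built in time linear in their number if the $\LCP$ values of adjacent strings are known.
The \emph{depth} of a node is the length of the string that it represents.
A \emph{dyadic interval} has the form $[a2^i\dd(a+1)2^i)$ for integers $a,i\ge0$.

\subsection{Anchors}
The following lemma is essentially due to~\cite{CKPR}.
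For completeness, Appendix~\ref{app:anchors} proves it in the form that we need.

\begin{lemma}[see~\cite{CKPR}]\label{lem:anchors}
In $\Oh(n)$ time one can compute a power of two $L$ with $\ell^*<L=\Oh(\ell^*)$ and select $\Oh(n/L)$ positions of $X$ and $Y$, called \emph{anchors}, with the following property.
There are factors $X[i\dd i+\ell^*)$ and $Y[j\dd j+\ell^*)$ at Hamming distance at most $k$, and an offset $\delta\in[0\dd\ell^*)$, such that $i+\delta$ is an anchor of $X$ and $j+\delta$ is an anchor of $Y$.
\end{lemma}

If $L>\log^{2k+2}n$, the algorithm of~\cite{CPM18}, run with a threshold of $\Theta(L)$ not exceeding $\ell^*$, finds $\ell^*$ in $\Oh(n)$ time.
In Sections~\ref{sec:red}--\ref{sec:small} we therefore assume that $L\le\log^{2k+2}n$, and we set
\[h=\log L=\Oh(\log\log n),\qquad \mu=\min(L,\log n).\]

\subsection{Packed lists}
A \emph{grouped list} is a sequence of records of equal bit length, divided into contiguous groups.
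It is stored as one bit string packed into machine words, with an extra bit per record that marks the beginnings of groups.
Such lists can be processed by standard tabulation (cf.~\cite{ChanP,CKPR}).

\begin{lemma}\label{lem:packed}
Consider a grouped list of $R$ records of $\beta=o(\log n)$ bits, and let $T=R\beta/\log n+n^{1/3}$.
\begin{enumerate}[(a)]
\item Let $f$ be a function, computable in $\log^{\Oh(1)}n$ time, that maps a record to a possibly empty sequence of $\Ohh(1)$ records of $\Oh(\beta)$ bits.
In $\Ohh(T)$ time we can replace every record, within its group, by its image under $f$.
\item In $\Oh(\beta T)$ time we can split every group according to the value of a fixed field of the records. The order of groups may change.
\item In $\Oh(T)$ time we can test if some group has two records that differ in a fixed bit.
\end{enumerate}
\end{lemma}
\begin{proof}
We use left-to-right scans that keep $\Oh(1)$ bits of state and append to at most two output lists.
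In (a), the state tells whether the current group has already produced a record, which suffices to set the marks.
In (b), we make one scan per bit of the field.
It distributes the records between two lists according to that bit and sets the marks in each list as in (a); the two lists are then concatenated.
In (c), the state holds the answer so far and the values seen in the current group.

To speed up a scan, we cut its input into blocks of $\floor{\log n/(4\beta+4)}$ records.
For every state and every possible block, we tabulate the next state and the output.
This takes $n^{1/4}\log^{\Oh(1)}n=\Oh(n^{1/3})$ time.
A block consists of $\Theta(\log n)$ bits, and its output fits in $\Ohh(1)$ words in (a) and in $\Oh(1)$ words in (b).
The last, incomplete block is processed directly.
\end{proof}

\section{Reduction of \kLCF{} to the Close Items Problem}\label{sec:red}
An \emph{item} is a pair $x=(x_1,x_2)$ of strings of length $L$.
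A \emph{site} is a pair $(e,u)\in\{1,2\}\times[0\dd L)$, and the letter of $x$ at this site is $x_e[u]$.
For $r_1,r_2\ge0$ with $r_1+r_2<L$, the set
\[W(r_1,r_2)=\{(e,u): e\in\{1,2\},\ 0\le u<r_e\}\]
is a \emph{window} of length $r_1+r_2$.
Two items are \emph{$(\lambda,q)$-close} if they differ in at most $q$ sites of some window of length $\lambda$.

An anchor $a$ of $S\in\{X,Y\}$ is \emph{interior} if $L\le a\le|S|-L$.
It then yields the \emph{base item} $((S[a-L\dd a))^R,S[a\dd a+L))$.
Let $\PP_0$ and $\QQ_0$ be the collections of base items of $X$ and $Y$, respectively; each has size $\Oh(n/L)$.
A \emph{modified item} is a base item with at most $k$ substitutions (possibly none).
We store it in $\Oh(1)$ words, as an anchor and a list of substitutions.

\defproblem{\textsc{Close Items Problem}}{A collection $\PP$ of red modified items, a collection $\QQ$ of blue modified items, and $q\in[1\dd k]$}{The value $\best_q(\PP,\QQ)$: the largest $\lambda<L$ such that some $x\in\PP$ and $y\in\QQ$ are $(\lambda,q)$-close, or $0$ if one of the collections is empty.}

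\begin{lemma}\label{lem:red}
In $\Oh(n)$ time we can compute a number $\ell'$ such that $\ell^*=\max(\ell',\best_k(\PP_0,\QQ_0))$.
\end{lemma}
\begin{proof}
There are $\Oh(L)$ anchors that are not interior, and hence $\Oh(L\cdot n/L)=\Oh(n)$ pairs $(a,a')$, consisting of an anchor of $X$ and an anchor of $Y$, that are not both interior.
For each such pair, $\Oh(k)$ $\LCP$ queries find the $k+1$ nearest mismatches on either side of $a$ and $a'$.
They determine the maximum of $r_1+r_2$ over all factors $X[a-r_1\dd a+r_2)$ and $Y[a'-r_1\dd a'+r_2)$ at distance at most $k$.
Let $\ell'$ be the largest value found, or $0$ if there are no such pairs.

For interior anchors $a,a'$, the window $W(r_1,r_2)$ of their items corresponds to the same two factors.
Thus neither $\ell'$ nor $\best_k(\PP_0,\QQ_0)$ exceeds $\ell^*$.
By Lemma~\ref{lem:anchors}, one of them reaches $\ell^*$, with $r_1=\delta$ and $r_2=\ell^*-\delta$.
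\end{proof}

\section{Separating the mismatches}\label{sec:sep}
Let $J\subseteq[0\dd h)$ be a set of at most $k$ bit positions, where bit $0$ is the least significant.
A \emph{$J$-class} consists of all numbers in $[0\dd L)$ with prescribed values of the bits in $J$.
The $J$-classes partition $[0\dd L)$ into at most $2^k$ sets.
A \emph{class} is a $J$-class for any such $J$; there are $\Oh(h^k)=\Ohh(1)$ classes.

\begin{lemma}\label{lem:sep}
Let $Z\subseteq W(r_1,r_2)$ and $|Z|\le k$.
There is a set $J\subseteq[0\dd h)$ with $|J|\le k$ such that, for every $(e,u)\in Z$, the $J$-class $C$ containing $u$ satisfies the following.
\begin{enumerate}[(a)]
\item No $v\in C\setminus\{u\}$ has $(e,v)\in Z$.
\item There is $j\in[0\dd h)$ such that, for all $v\in C$, we have $v<r_e$ if and only if $\floor{v/2^j}\le\floor{u/2^j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\ne v$, let $\msb(u,v)$ be the highest bit in which $u$ and $v$ differ.
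If $u<v<w$, then $\msb(u,w)=\max(\msb(u,v),\msb(v,w))$, so the pairs from a set of $z+1$ numbers give at most $z$ distinct values of $\msb$.
Let $J$ consist of the values given by the two sets $\{u:(e,u)\in Z\}\cup\{r_e\}$ for $e\in\{1,2\}$.
Then $|J|\le|Z|$, and (a) holds.

For (b), take $j=\msb(u,r_e)\in J$.
As $u<r_e$, the number $\floor{u/2^j}$ is even and $\floor{r_e/2^j}=\floor{u/2^j}+1$.
For $v\in C$, the number $\floor{v/2^j}$ is even as well, so it differs from $\floor{r_e/2^j}$.
Hence $v<r_e$ holds exactly when $\floor{v/2^j}<\floor{r_e/2^j}$.
\end{proof}

For $j\in[0\dd h)$, let $\pi_j$ be the involution of $[0\dd L)$ that flips the $j$ lowest bits.
It reverses each dyadic interval of length $2^j$, and $\pi_0$ is the identity.

\begin{definition}
A \emph{view} is a triple $V=(e,C,j)$, where $e\in\{1,2\}$, $C$ is a class, and $j\in[0\dd h)$.
For an item $x$, the string $V(x)$ has length $L$, and $V(x)[\pi_j(u)]$ equals $x_e[u]$ for $u\in C$ and a blank symbol for $u\notin C$.
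\end{definition}

There are $\Ohh(1)$ views. For $g\in[0\dd L)$, the definition gives
\begin{equation}\label{eq:view}
\LCP(V(x),V(y))\ge g\iff x_e\text{ and }y_e\text{ agree on }\{u\in C:\pi_j(u)<g\}.
\end{equation}
Writing out all the strings $V(x)$ would take superlinear time, so we compare them implicitly, using names in the style of Karp, Miller, and Rosenberg~\cite{KMR}.

\begin{lemma}\label{lem:compare}
After $\Oh(n)$-time preprocessing, given a view $V$ and modified items $x,y$, we can compute $\LCP(V(x),V(y))$ and compare $V(x)$ with $V(y)$ lexicographically in $\Ohh(1)$ time.
\end{lemma}
\begin{proof}
For $i\in[0\dd h]$, an \emph{$i$-block} is the restriction of a component of a base item to a dyadic interval of length $2^i$.
An \emph{$i$-pattern} is a subset of $[0\dd2^i)$ defined by prescribing at most $k$ bits.
There are $\Oh(n/2^i)$ $i$-blocks and $\Oh((i+1)^k)$ $i$-patterns.
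For each $i$-pattern, we name all $i$-blocks so that two names are equal if and only if the blocks agree on the pattern.

For $i=0$, the names are the letters.
If an $(i+1)$-pattern prescribes bit $i$, a block inherits the name of its corresponding half under the remaining prescriptions.
Otherwise, its name is the rank of the pair formed by the names of its halves.
We rank all pairs of one level together, by radix sort in base $\lceil\sqrt n\rceil$.
The total time is $\sum_{i\le h}\Oh(n(i+1)^k/2^i+\sqrt n)=\Oh(n)$.

Let $V=(e,C,j)$.
For a dyadic interval $D$, the set $C\cap D$ is empty or a translate of a pattern.
Hence we can test in $\Ohh(1)$ time whether the base items underlying $x$ and $y$ differ somewhere in $\{e\}\times(C\cap D)$.
We traverse the tree of dyadic intervals depth-first, entering only intervals that contain a difference and visiting the right half first in intervals of length at most $2^j$.
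This lists the differences $u\in C$ in the order of increasing $\pi_j(u)$, with $\Oh(h)$ tests for each.
We stop after $2k+1$ of them.
Since at most $2k$ sites are modified in $x$ or $y$, the first mismatch between $V(x)$ and $V(y)$, if any, comes from a listed site or from a modified one.
We inspect these $\Oh(k)$ candidates directly.
\end{proof}

We assume from now on that this preprocessing has been done.
Consider a view $V$ and a collection of at most $M\le n^2$ modified items.
By merge sort and Lemma~\ref{lem:compare}, the compacted trie of the strings $V(x)$ can be built in $\Ohh(M\log n)$ time.
At every branching node, we order the outgoing edges by non-increasing number of leaves below them.
The first edge is \emph{heavy} and the others are \emph{light}.
The \emph{word} of the $r$-th edge is the binary expansion of $r$ without the leading $1$.
Thus sibling edges have distinct words, and only the heavy one has the empty word.

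We define $\code_V(x)$ by walking from the root to the leaf of $V(x)$.
On leaving a branching node of depth $v$, we output one \emph{symbol} $(v,\alpha)$ for each successive bit $\alpha$ in the word of the edge taken.
We call $v$ the depth of this symbol.
Depths do not decrease along a code, so the symbols of depth less than $g$ form a prefix, denoted by $\code_V^{<g}(x)$.

\begin{lemma}\label{lem:code}
Each code has at most $\log M$ symbols, and all codes can be computed in $\Ohh(M\log n)$ time.
For all items $x,y$ in the collection and all $g\in[0\dd L)$,
\[\LCP(V(x),V(y))\ge g\iff\code_V^{<g}(x)=\code_V^{<g}(y).\]
\end{lemma}
\begin{proof}
Taking the $r$-th edge produces $\floor{\log r}$ symbols and divides the number of leaves below by at least $r$.
This bounds the length, and one traversal of the trie outputs all codes.
If $\LCP(V(x),V(y))\ge g$, the two walks visit the same branching nodes of depth less than $g$ and leave them by the same edges.
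If $\LCP(V(x),V(y))=v<g$, they leave a node of depth $v$ by different edges, so the symbols of depth $v$ spell different words.
\end{proof}

\section{The case of arbitrary $\sigma$}\label{sec:general}
In this section we solve the \textsc{Close Items Problem} for $M$ items in $\Ohh(M\mu^{q-1}\log n)$ time.
We first express closeness through a constant number of $\LCP$ conditions, each depending on a single parameter.
Fix $\lambda<L$ and $q\in[1\dd k]$, and write $r_1(p)=p$ and $r_2(p)=\lambda-p$.

\begin{definition}
A \emph{scheme} consists of a set $J\subseteq[0\dd h)$ with $|J|\le k$ and of $m\in[0\dd q]$ views $(e_s,C_s,j_s)$, $s\in[1\dd m]$, such that each $C_s$ is a $J$-class and the pairs $(e_s,C_s)$ are distinct.
A \emph{point} is a vector $\pp=(p_0,\ldots,p_m)\in[0\dd\lambda]\times[0\dd L)^m$.
It is \emph{admissible} if, for every $s\in[1\dd m]$,
\begin{equation}\label{eq:adm}
\floor{v/2^{j_s}}\le\floor{p_s/2^{j_s}}\quad\text{for all }v\in C_s\text{ with }v<r_{e_s}(p_0).
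\end{equation}
A \emph{test} is a triple $(V,s,g)$ formed by a view, a coordinate, and a function.
Items $x,y$ \emph{pass} it at $\pp$ if $\LCP(V(x),V(y))\ge g(p_s)$.
The tests of the scheme are:
\begin{itemize}
\item $((e_s,C_s,0),s,\pi_0)$ and $((e_s,C_s,j_s),s,\pi_{j_s})$, for every $s\in[1\dd m]$;
\item $((e,C,0),0,r_e)$, for every $e\in\{1,2\}$ and every $J$-class $C$ such that $(e,C)$ is none of the pairs $(e_s,C_s)$.
\end{itemize}
\end{definition}

There are $\Ohh(1)$ schemes, and each has $\Oh(1)$ tests.
The coordinate $p_0$ chooses the window, while $p_1,\ldots,p_m$ choose the mismatches.

\begin{example}
Let $L=16$ and $r_e(p_0)=13$, and suppose that the only mismatch in the window is $(e,9)$.
We take $J=\{2\}$, $C_1=\{0,1,2,3,8,9,10,11\}$, $j_1=2$, and $p_1=9$.
The two tests on coordinate $1$ compare the positions $0,1,2,3,8$ and $3,2,1,0,11,10$, respectively.
The test for the other $J$-class compares $4,5,6,7,12$.
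\end{example}

\begin{lemma}\label{lem:scheme}
Two items are $(\lambda,q)$-close if and only if they pass all tests of some scheme at some admissible point.
\end{lemma}
\begin{proof}
We have $\{v:v<p\}\cup\{v:\pi_j(v)<\pi_j(p)\}=\{v:\floor{v/2^j}\le\floor{p/2^j}\}\setminus\{p\}$.
By~\eqref{eq:view}, the two tests on a coordinate $s\ge1$ thus state that $x_{e_s}$ and $y_{e_s}$ agree on
\begin{equation}\label{eq:set}
\{v\in C_s:\floor{v/2^{j_s}}\le\floor{p_s/2^{j_s}}\}\setminus\{p_s\}.
\end{equation}
A test on coordinate $0$ states that $x_e$ and $y_e$ agree on $C\cap[0\dd r_e(p_0))$.
If all tests are passed at an admissible point, then by~\eqref{eq:adm} the items agree on $W(r_1(p_0),r_2(p_0))$, except possibly at the $m\le q$ sites $(e_s,p_s)$.

Conversely, let $(e_1,p_1),\ldots,(e_m,p_m)$, with $m\le q$, be all the mismatches in a window $W(r_1(p_0),r_2(p_0))$.
Lemma~\ref{lem:sep} provides $J$, the classes $C_s\ni p_s$, and the indices $j_s$.
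By part (a), they form a scheme.
By part (b), the point $(p_0,\ldots,p_m)$ is admissible and the set~\eqref{eq:set} equals $(C_s\cap[0\dd r_{e_s}(p_0)))\setminus\{p_s\}$.
Hence the tests involve only sites of the window that are not mismatches, and all of them are passed.
\end{proof}

\subsection{Cells and records}
Fix a scheme with tests $(V_i,s_i,g_i)$ and an instance with $|\PP|+|\QQ|\le M\le n^2$.
Codes are defined with respect to all red and blue items together.
Let $c_i(x)$ be $\code_{V_i}(x)$ followed by infinitely many padding symbols of depth $L$, and let $\len_i(x,p)$ be the number of symbols in $c_i(x)$ of depth less than $g_i(p)$.
Padding is never counted, since $g_i(p)<L$.
For a power of two $b\le\log n$, we put
\[z_i^b(x,p)=b\,\floor{\len_i(x,p)/b}.\]

\begin{definition}
For an item $x$, cut the range of each coordinate $s\in[0\dd m]$ into maximal intervals on which all the functions $z_i^b(x,\cdot)$ with $s_i=s$ are constant.
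A product $I_0\times\cdots\times I_m$ of such intervals is a \emph{$b$-cell} of $x$.
Let $z_i$ be the value of $z_i^b(x,\cdot)$ on $I_{s_i}$.
The \emph{key} of the cell is the tuple of prefixes $c_i(x)[0\dd z_i)$.
Its \emph{record} consists of the color of $x$, the endpoints of $I_0,\ldots,I_m$, and the \emph{chunks} $c_i(x)[z_i\dd z_i+b)$.
\end{definition}

A record has $\Oh(bh)$ bits, because it includes neither the key nor the identity of $x$.
By $\mathcal{L}_b$ we denote a grouped list with one record for every $b$-cell of every item, in which two records belong to the same group if and only if their keys are equal.

\begin{lemma}\label{lem:cells}
Each item has $\Oh(\min(L,\frac{\log n}{b})^{q+1})$ $b$-cells.
Consequently, $|\mathcal{L}_b|=\Oh(M\mu^{q-1}\log^2n/b^2)$.
\end{lemma}
\begin{proof}
For a fixed $\theta$, the truth value of $\theta<g_i(p)$ changes at most three times as $p$ increases.
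This is clear for the monotone functions $r_1$ and $r_2$.
For $\pi_j$ and $\theta<L$, consider the dyadic interval of length $2^j$ containing $\theta$.
The inequality fails before this interval and holds after it, and $\pi_j$ is monotone inside it.

The value $z_i^b(x,p)/b$ counts the positive multiples $z$ of $b$ for which the symbol $c_i(x)[z-1]$ has depth less than $g_i(p)$.
By Lemma~\ref{lem:code}, at most $2\log n/b$ of these symbols are not padding.
The range of each of the at most $q+1$ coordinates is thus cut into $\Oh(\log n/b)$ intervals, and trivially into at most $L$.
Finally, $\min(L,\frac{\log n}{b})^{q+1}\le\mu^{q-1}(\frac{\log n}{b})^2$ because $q\ge1$.
\end{proof}

By Lemma~\ref{lem:packed}, regrouping a list of records of $\Oh(bh)$ bits costs $\Ohh(b^2/\log n)$ time per record.
The factor $b^2$ cancels against Lemma~\ref{lem:cells}, which is the source of our speed-up.

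\begin{lemma}\label{lem:build}
If $\sqrt n\le M\le n^2$, then $\mathcal{L}_1$ can be built in $\Ohh(M\mu^{q-1}\log n)$ time.
\end{lemma}
\begin{proof}
Let $b_0$ be the largest power of two not exceeding $\log n/(\log\log n)^2$.
For $b\le b_0$, records have $\Oh(bh)=o(\log n)$ bits.

We construct $\mathcal{L}_{b_0}$ explicitly.
The codes are computed by Lemma~\ref{lem:code}.
Each item has $\Ohh(1)$ $b_0$-cells, whose boundaries are read off the depths of every $b_0$-th symbol, as in the proof of Lemma~\ref{lem:cells}.
The record and the key of one cell are obtained in $\Oh(\log n)$ time.
A key fits in $\Oh(h)$ words, so merge sort groups the records by keys in $\Ohh(M\log n)$ total time.

Next, we transform $\mathcal{L}_b$ into $\mathcal{L}_{b/2}$ for $b\ge2$.
Since $z_i^b$ is a function of $z_i^{b/2}$, each $(b/2)$-cell of an item lies within a single $b$-cell of that item, its \emph{parent}.
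At a point $\pp$ of a $b$-cell, the value $z_i^{b/2}(x,p_{s_i})$ is $z_i+b/2$ if the last symbol in the first half of the $i$-th chunk has depth less than $g_i(p_{s_i})$, and it is $z_i$ otherwise.
This condition changes its truth value at most three times along $I_{s_i}$, so the cell has $\Oh(1)$ children.
In the former case, the $i$-th component of the key is extended by the first half of the chunk, and the new chunk is the second half.
In the latter case, the component is extended by the empty string, and the new chunk is the first half.
We call the tuple of these extensions the \emph{increment} of the child, and we encode it in a field of $\Oh(bh)$ bits.

The records and increments of the children are therefore determined by the record of the parent alone.
We generate them with Lemma~\ref{lem:packed}(a), split the groups by increments with Lemma~\ref{lem:packed}(b), and erase the increments with Lemma~\ref{lem:packed}(a).
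The resulting groups are correct.
Indeed, the parent's key and the increment determine the child's key.
Conversely, both are recovered from the child's key by cutting each component at the largest multiple of $b$ not exceeding its length.

By Lemma~\ref{lem:cells}, this round takes time
\[\Ohh\big(|\mathcal{L}_{b/2}|\cdot b^2/\log n+n^{1/3}\log n\big)=\Ohh(M\mu^{q-1}\log n).\]
There are $\Oh(\log\log n)$ rounds.
\end{proof}

\subsection{Finding a close pair}
\begin{proposition}\label{prop:close}
Let $\sqrt n\le M\le n^2$.
After the preprocessing of Lemma~\ref{lem:compare}, an instance of the \textsc{Close Items Problem} with at most $M$ items can be solved in $\Ohh(M\mu^{q-1}\log n)$ time.
\end{proposition}
\begin{proof}
Every window of length $\lambda\ge1$ contains one of length $\lambda-1$, so we can binary search for the answer in $\Oh(h)$ steps.
In each step we try all $\Ohh(1)$ schemes, and for each of them we build $\mathcal{L}_1$ using Lemma~\ref{lem:build}.
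The key of the $1$-cell of $x$ that contains $\pp$ consists of the prefixes $\code_{V_i}^{<g_i(p_{s_i})}(x)$.
By Lemma~\ref{lem:code}, two items pass all tests at $\pp$ if and only if their $1$-cells containing $\pp$ have equal keys.
In view of Lemma~\ref{lem:scheme}, it remains to decide if some group has a red cell and a blue cell with a common admissible point.

First, we get rid of admissibility.
We \emph{trim} each cell $I_0\times\cdots\times I_m$ by keeping in $I_0$ only those $p_0$ for which $(p_0,\max I_1,\ldots,\max I_m)$ is admissible.
For fixed $p_s$, condition~\eqref{eq:adm} is an upper bound on the monotone function $r_{e_s}(p_0)$, so the retained values form an interval.
If it is empty, we discard the record.
Two cells have a common admissible point if and only if their trimmed versions intersect.
The forward implication holds because increasing $p_s$ for $s\ge1$ preserves~\eqref{eq:adm}.
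For the converse, take $p_0$ common to both trimmed cells and $p_s=\min(\max I_s,\max I'_s)\in I_s\cap I'_s$ for $s\ge1$, where $I_s$ and $I'_s$ are the sides of the two cells.
This point is admissible, since the $s$-th condition~\eqref{eq:adm} involves only $p_0$ and $p_s$.

Second, we turn intersection into equality.
For a non-empty interval $I\subseteq[0\dd L)$, let $\mathcal{D}(I)$ be its partition into $\Oh(h)$ maximal dyadic intervals, and let $\mathcal{U}(I)$ consist of the $h+1$ dyadic subintervals of $[0\dd L)$ containing $\min I$.
Intervals $I$ and $I'$ intersect exactly when $\min I'\in I$ or $\min I\in I'$, that is, when the sets
\[(\{0\}\times\mathcal{D}(I))\cup(\{1\}\times\mathcal{U}(I))\quad\text{and}\quad(\{0\}\times\mathcal{U}(I'))\cup(\{1\}\times\mathcal{D}(I'))\]
intersect.
We associate sets of the first form with the sides of red cells and sets of the second form with the sides of blue cells.
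The \emph{tokens} of a trimmed cell are the elements of the Cartesian product of its $m+1$ sets.
A cell has $\Ohh(1)$ tokens of $\Oh(h)$ bits, and a red cell meets a blue cell if and only if they share a token.

Using the three parts of Lemma~\ref{lem:packed}, we replace each record by its colored tokens, split the groups by tokens, and look for a group with both colors.
This takes $\Ohh(|\mathcal{L}_1|/\log n+n^{1/3})=\Ohh(M\mu^{q-1}\log n)$ time.
\end{proof}

\section{The case of small $\sigma$}\label{sec:small}
Let $k\ge2$, and let the alphabet be $[0\dd\sigma)$ with $2\le\sigma\le\log n$.
For $q=1$, Proposition~\ref{prop:close} needs only $\Ohh(\log n)$ time per item.
We will thus leave one mismatch to it and repair the remaining ones by substitutions.

For every view $V=(e,C,0)$, we build the trie from Section~\ref{sec:sep} for the collection of all base items.
Whenever the walk of $x$ leaves a node of depth $u$ by a light edge, we add the site $(e,u)$ to a set $\Lambda(x)$.
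We also add to a set $\Gamma(x)$ the substitution that writes, at this site, the first letter of the heavy edge leaving that node.
(The node is branching, so $u\in C$ and this letter is not a blank.)
Every light edge contributes a symbol to the code, so each walk uses $\Oh(\log n)$ light edges.
As there are $\Ohh(1)$ views and $2L$ sites,
\[|\Gamma(x)|=\Ohh(\log n)\quad\text{and}\quad|\Lambda(x)|=\Ohh(\mu).\]
All these sets are computed in $\Ohh((n/L)\log n)$ time.

\begin{definition}\label{def:N}
Fix $t\in[0\dd k-1]$.
For a base item $x$, the set $N(x)$ consists of the modified items obtained from $x$ in one of the following ways:
\begin{enumerate}[(A)]
\item by at most $k-1-t$ substitutions from $\Gamma(x)$;
\item by writing arbitrary letters at no more than $\floor{k/2}$ sites from $\Lambda(x)$;
\item by writing arbitrary letters at no more than $t$ arbitrary sites.
\end{enumerate}
By $N_d(x)$ we denote the set of items in $N(x)$ that differ from $x$ in at most $d$ sites.
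\end{definition}

The set $N(x)$ has size
\begin{equation}\label{eq:size}
\Ohh\big(\log^{k-1-t}n+(\sigma\mu)^{\floor{k/2}}+(\sigma L)^t\big)
\end{equation}
and can be enumerated (with harmless repetitions) within the same bound.
The three terms are added rather than multiplied, because the three ways are never mixed in one item.
The next lemma shows that mixing them is unnecessary.

\begin{lemma}\label{lem:balance}
Base items $x,y$ are $(\lambda,k)$-close if and only if, for some $d\in[0\dd k-1]$, there are $(\lambda,1)$-close items $x'\in N_d(x)$ and $y'\in N_{k-1-d}(y)$.
\end{lemma}
\begin{proof}
The ``if'' part is the triangle inequality within the window.

Suppose that $x$ and $y$ have at most $k$ mismatches in a window of length $\lambda$, and apply Lemma~\ref{lem:sep} to these mismatches.
Let $(e,u)$ be one of them, let $C$ be the $J$-class of $u$, and let $V=(e,C,0)$.
All sites $(e,v)$ with $v<u$ lie in the window, so Lemma~\ref{lem:sep}(a) yields $\LCP(V(x),V(y))=u$.
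Hence the walks of $x$ and $y$ part at a node of depth $u$, and there are three possibilities.
\begin{itemize}
\item The walk of $y$ takes the heavy edge. Then writing $y_e[u]$ at $(e,u)$ is a substitution from $\Gamma(x)$.
\item The walk of $x$ takes the heavy edge. Then writing $x_e[u]$ at $(e,u)$ is a substitution from $\Gamma(y)$.
\item Both walks take light edges. Then $(e,u)\in\Lambda(x)\cap\Lambda(y)$.
\end{itemize}
Set aside one mismatch, if there is any, and divide the others into sets $Z_x$, $Z_y$, and $Z_0$ according to these three possibilities.
Then $|Z_x|+|Z_y|+|Z_0|\le k-1$.
We assign each of these sites to one of the two items, which copies the letter of the other item there.

If $|Z_x|>k-1-t$, we assign exactly $k-1-t$ sites of $Z_x$ to $x$ and all remaining sites, of which there are at most $t$, to $y$.
Then $x$ is modified in way (A) and $y$ in way (C).
The case $|Z_y|>k-1-t$ is symmetric.

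Otherwise, we assign $Z_x$ to $x$ and $Z_y$ to $y$.
Then we hand out the sites of $Z_0$ one by one, each time to an item that currently holds no more sites than the other.
Just before such a step, at most $k-2$ sites have been assigned, so just after it the recipient holds at most $\floor{(k-2)/2}+1=\floor{k/2}$ sites.
An item that receives a site of $Z_0$ is thus modified in way (B); here we use $Z_x\subseteq\Lambda(x)$ and $Z_y\subseteq\Lambda(y)$.
An item that receives none is modified in way (A).

In all cases we get $x'\in N(x)$ and $y'\in N(y)$ with at most $k-1$ substitutions in total and at most one mismatch left in the window.
\end{proof}

Let $\PP^{(d)}=\bigcup_{x\in\PP_0}N_d(x)$ and $\QQ^{(d)}=\bigcup_{y\in\QQ_0}N_d(y)$. Lemma~\ref{lem:balance} can be restated as follows.

\begin{corollary}\label{cor:balance}
For every choice of $t\in[0\dd k-1]$, we have
$\best_k(\PP_0,\QQ_0)=\max_{d\in[0\dd k-1]}\best_1(\PP^{(d)},\QQ^{(k-1-d)})$.
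\end{corollary}

\section{Main Results}\label{sec:main}
\begin{theorem}\label{thm:general}
For every constant $k\ge1$, the \kLCF$(X,Y,\ell)$ problem over an integer alphabet can be solved deterministically in $\Oh(n)+\Ohh(n\log^kn/\ell)$ time.
If $k\ge2$, the running time is also $\Ohh(n\log^{k-1}n)$ for every $\ell\ge1$.
\end{theorem}
\begin{proof}
We compute $L$ and the anchors using Lemma~\ref{lem:anchors}.
If $L\le\ell$, then $\ell^*<\ell$ and we output ``NONE''.
If $L>\log^{2k+2}n$, we find $\ell^*$ in $\Oh(n)$ time by~\cite{CPM18}.
Otherwise, we spend $\Oh(n)$ time on Lemmas~\ref{lem:red} and~\ref{lem:compare}, and we compute $\best_k(\PP_0,\QQ_0)$ using Proposition~\ref{prop:close} with $q=k$ and $M=\Theta(n/L)$.
This gives $\ell^*$, which we compare with $\ell$.

Proposition~\ref{prop:close} takes $\Ohh((n/L)\mu^{k-1}\log n)$ time.
Since $L>\ell$ and $\mu\le\log n$, this is $\Ohh(n\log^kn/\ell)$.
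For $k\ge2$ we also have $\mu^{k-1}\le L\log^{k-2}n$, which yields the second bound.
\end{proof}

\begin{corollary}
For every constant $k\ge1$ there is a constant $c_k$ such that \kLCF$(X,Y,\ell)$ can be solved in $\Oh(n)$ time whenever $\ell\ge\log^kn\,(\log\log n)^{c_k}$.
\end{corollary}

\begin{theorem}\label{thm:small}
For every constant $k\ge2$ and strings over $[0\dd\sigma)$ with $2\le\sigma\le\log n$, the value $\LCF_k(X,Y)$ can be computed deterministically in time
\[\Ohh\big(n\sigma\log^{k-2\sqrt{k}+2}n+n(\sigma\log n)^{\floor{k/2}}\big).\]
For $k=3$, it can be computed in $\Ohh(n\sigma\log n)$ time.
\end{theorem}
\begin{proof}
As before, $\Oh(n)$ time suffices to either solve the problem or reduce it to computing $\best_k(\PP_0,\QQ_0)$ with $L\le\log^{2k+2}n$.
We solve the $k$ instances from Corollary~\ref{cor:balance} using Proposition~\ref{prop:close} with $q=1$.
By~\eqref{eq:size}, they have at most $n\log^{\Oh(1)}n\le n^2$ items, and the time needed to construct and solve them is
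\begin{equation}\label{eq:time}
\Ohh\Big(\frac{n\log n}{L}\big(\log^{k-1-t}n+(\sigma\mu)^{\floor{k/2}}+(\sigma L)^t\big)\Big).
\end{equation}
The middle term contributes $\Ohh(n(\sigma\log n)^{\floor{k/2}})$, because $\mu^{\floor{k/2}}\le L\log^{\floor{k/2}-1}n$.

To balance the other two terms, define a real $c>1$ by $\sigma L=\log^{c-1}n$, and choose $t=\lceil k/c\rceil-1\in[0\dd k-1]$.
Then $k/c-1\le t\le k/c$, and so
\[k-1-t\le k-k/c\quad\text{and}\quad(c-1)t\le k-k/c.\]
Both terms are thus at most $\log^{k-k/c}n$.
As $1/L=\sigma\log^{1-c}n$, they contribute $\Ohh(n\sigma\log^{k+2-c-k/c}n)$ to~\eqref{eq:time}.
The first claim follows from $c+k/c\ge2\sqrt k$.

For $k=3$ we choose $t=1$ instead.
Each of the three ways in Definition~\ref{def:N} then makes at most one substitution, so $|N(x)|=\Oh(\sigma L)$ and the instances have $\Oh(n\sigma)$ items.
\end{proof}

For $\sigma\le\log^{1-\eps}n$ and $k\ge16/\eps^2$, we have $(\sigma\log n)^{\floor{k/2}}\le\log^{k-2\sqrt k}n$, so the running time is $\Ohh(n\log^{k-2\sqrt k+3}n)$.
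For constant $\sigma$, the second term of Theorem~\ref{thm:small} is dominated by the first for every $k$, since $(k-2\sqrt k+2)-k/2=\frac12(\sqrt k-2)^2\ge0$.
This gives our final bound.

\begin{corollary}\label{cor:const}
For every constant $k\ge2$, the \kLCF{} problem over an alphabet of constant size can be solved in $\Ohh(n\log^{k-2\sqrt k+2}n)$ time.
\end{corollary}

\appendix
\section{Proof of Lemma~\ref{lem:anchors}}\label{app:anchors}
We follow the approach of~\cite{CKPR}, which combines synchronizing sets with misperiods.

\begin{fact}[Kempa and Kociumaka~\cite{KK}]\label{fct:sync}
Given a string $T$ of length $n$ over an integer alphabet and an integer $1\le\tau\le n/2$, one can construct in $\Oh(n)$ time a set $A\subseteq[0\dd n-2\tau]$ of size $\Oh(n/\tau)$ such that:
\begin{itemize}
\item if $T[i\dd i+2\tau)=T[j\dd j+2\tau)$, then $i\in A$ if and only if $j\in A$;
\item for $i\in[0\dd n-3\tau+1]$, we have $A\cap[i\dd i+\tau)=\emptyset$ if and only if $\per(T[i\dd i+3\tau-1))\le\tau/3$.
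\end{itemize}
\end{fact}

\paragraph{Construction.}
We compute $\ell_0=\LCF_0(X,Y)$ in $\Oh(n)$ time.
Since $\ell_0\le\ell^*\le(k+1)\ell_0+k$, the least power of two $L>(k+1)\ell_0+k$ satisfies $\ell^*<L=\Oh(\ell^*)$.
Let $\tau=\floor{\ell_0/(4k+4)}$.
If $\tau=0$, then $L=\Oh(1)$ and we make every position an anchor.
Below we assume that $\tau\ge1$, so that $\tau=\Theta(L)$.

A \emph{$\tau$-run} of $S\in\{X,Y\}$ is a fragment $R$ of length at least $3\tau-1$, with $\rho=\per(R)\le\tau/3$, that cannot be extended in either direction with period $\rho$.
By the periodicity lemma, distinct $\tau$-runs overlap in fewer than $2\tau/3$ positions, so there are $\Oh(n/\tau)$ of them.
They can be found in $\Oh(n)$ time~\cite{Runs}.
Let $R^\infty$ be the sequence indexed by $\mathbb{Z}$ that has period $\rho$ and coincides with $S$ on the positions of $R$.
A \emph{misperiod} of $R$ is a position $u$ of $S$ with $S[u]\ne R^\infty[u]$.
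A \emph{root} of $R$ is an integer $u$ for which $R^\infty[u\dd u+\rho)$ is lexicographically smallest; the roots form a single residue class modulo $\rho$.
Let $E(R)$ consist of $-1$ and of the $k+1$ misperiods nearest to $R$ on each side (all of them, if a side has fewer).

The anchors are the following positions, as long as they lie in the respective string:
\begin{itemize}
\item the positions selected by Fact~\ref{fct:sync} for $T=XY$;
\item for every $\tau$-run $R$ and every $u\in E(R)$, the position $u$ and the first two roots of $R$ greater than $u$.
\end{itemize}
There are $\Oh(n/\tau)$ anchors.
A root of $R$ is found in $\Oh(\rho)$ time~\cite{Duval}.
The first misperiod at or after a position $u$ is found with two $\LCP$ queries.
We compare the suffix starting at $u$ with an occurrence of $R^\infty[u\dd u+\rho)$ inside $R$ and, if all $\rho$ letters match, with the suffix starting at $u+\rho$.
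Misperiods to the left are handled symmetrically.
The construction thus takes $\Oh(n)$ time.

\paragraph{Correctness.}
Among all pairs $X[i\dd i+\ell^*)$, $Y[j\dd j+\ell^*)$ at distance at most $k$, choose one minimizing $i+j$.
As $\ell^*\ge4\tau(k+1)$, the two factors contain the same string $F$ of length $3\tau-1$ at the same offset.
If $\per(F)>\tau/3$, then Fact~\ref{fct:sync} selects one of the first $\tau$ positions of this occurrence of $F$ in $X$, as well as the corresponding position in $Y$, and we are done.

Otherwise, the two occurrences extend to $\tau$-runs $R$ in $X$ and $R'$ in $Y$ with period $\rho=\per(F)$, and $R^\infty[i+u]=(R')^\infty[j+u]$ for every integer $u$.
Let $D$ be the set of offsets $u\in[0\dd\ell^*)$ such that $i+u$ is a misperiod of $R$, and define $D'$ analogously for $j$ and $R'$.
Every offset that belongs to exactly one of these sets is a mismatch.

If $D\cap D'\ne\emptyset$, take $\delta\in D\cap D'$ such that no other common element lies between $\delta$ and the occurrence of $F$.
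Then at most $k$ elements of $D\cup D'$ lie in between, so $i+\delta\in E(R)$ and $j+\delta\in E(R')$ are anchors.

If $D\cap D'=\emptyset$, then $|D|+|D'|\le k$.
Suppose that $i\ge\rho$ and that $[i-\rho\dd i)$ contains no misperiod of $R$.
Then $X[i-\rho\dd i-\rho+\ell^*)$ is at distance at most $|D|$ from $R^\infty[i\dd i+\ell^*)$, which is at distance $|D'|$ from $Y[j\dd j+\ell^*)$.
This contradicts the minimality of $i+j$.
Hence $[i-\rho\dd i)$ contains $-1$ or the last misperiod before $i$.
As $|D|\le k$, in both cases it contains an element of $E(R)$.
Symmetrically, $[j-\rho\dd j)$ contains an element of $E(R')$.
Let $\delta\in[0\dd\rho)$ be such that $i+\delta$ is a root of $R$; then $j+\delta$ is a root of $R'$.
Each of these two roots is greater than the respective element of $E(R)$ or $E(R')$, by less than $2\rho$.
Both are therefore anchors.\qed

\end{document}
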